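\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\sig}[1]{\langle #1\rangle}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Products of subgroups in the Grigorchuk group]{Products of subgroups and rational subsets in the Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

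\begin{abstract}
We determine for which $n$ one can decide membership in a product of $n$ finitely generated subgroups of the first Grigorchuk group. For $n=2$ we give an algorithm, uniform in the subgroups, even though such products need not be closed in the profinite topology. For $n=3$ we construct fixed subgroups whose product has undecidable membership problem. In particular, the rational subset membership problem of the Grigorchuk group is undecidable. This negative result holds in every finitely generated regular branch group and in the Basilica group. Along the way, we extend the hereditary conjugacy separability of the Grigorchuk group from elements to finite tuples and, as an application, we solve its simultaneous and twisted conjugacy problems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Once the word problem of a finitely generated group $G$ has been solved, one may ask which larger subsets of $G$ can be recognised by an algorithm. A subset $R\subseteq G$ has \emph{decidable membership problem} if some algorithm tells whether a given word in the generators represents an element of $R$. A subset is \emph{rational} if it is the image in $G$ of a regular language, and the \emph{rational subset membership problem} asks, given a finite automaton and an element $g\in G$, whether the automaton accepts a word representing $g$. Informally speaking, a rational subset is one whose elements can be spelled out using a bounded amount of memory.

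The basic examples of rational subsets are the products $H_1H_2\cdots H_n$ of finitely generated subgroups. In a torsion group there are essentially no others, since every rational subset is then a finite union of translates of such products (see \cite{DR}). In this paper, we settle the membership problem for these products in the first Grigorchuk group $\Gamma$, for every value of $n$.

\subsection{Motivation}
The boundary between decidability and undecidability for rational subsets has been studied in many classes of groups; see the surveys \cite{BS,Lohrey}. For example:
\begin{itemize}
\item rational subset membership is decidable in free groups (Benois \cite{Benois}),
\item it is undecidable in the free metabelian group of rank two (Lohrey and Steinberg \cite{LS}),
\item in polycyclic groups, products of two subgroups are closed in the profinite topology (Lennox and Wilson \cite{LW}), and so have decidable membership problem, and
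\item there is a nilpotent group containing a product of four subgroups with undecidable membership problem (K\"onig, Lohrey, and Zetzsche \cite{KLZ}).
\end{itemize}

For the Grigorchuk group, the following positive results are relevant to us:
\begin{itemize}
\item the conjugacy problem is decidable (Leonov \cite{Leonov}, Rozhkov \cite{Rozhkov}),
\item solvability of quadratic equations is decidable (Lysenok, Miasnikov, and Ushakov \cite{LMU}),
\item every finite-index subgroup is conjugacy separable (Bishop, Ferov, and Pengitore \cite{BFP}), and
\item finitely generated subgroups are closed in the profinite topology, and membership in them is decidable (Grigorchuk and Wilson \cite{GW}).
\end{itemize}
Grigorchuk, Leemann, and Nagnibeda \cite[Section~2.1]{GLN} conjectured that all products of finitely generated subgroups of $\Gamma$ are closed as well. This would have solved the rational subset membership problem, as one could then certify non-membership in a finite quotient. The conjecture was recently disproved by D'Angeli and Rodaro \cite{DR}, who found two finitely generated subgroups whose product is not closed. They also showed that membership in their particular product is decidable. Thus their work rules out the approach through finite quotients, but it leaves open both the rational subset membership problem and the membership problem for general products of two subgroups.

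\subsection{Statement of results}
Our first main result is that two factors can always be handled.

\begin{restatable*}{theorem}{TwoTheorem}\label{thm:two}
There is an algorithm which, given an element $g\in\Gamma$ and finite generating sets of subgroups $H_1,H_2\leq\Gamma$, decides whether $g\in H_1H_2$.
\end{restatable*}

Our second main result shows that this is best possible. It requires very little of the group.

\begin{definition}\label{def:triple}
A \textbf{displacement triple} $(L,\alpha,\sigma)$ consists of a non-trivial finitely generated group $L$, an injective homomorphism $\alpha\colon L\to L$, and an element $\sigma\in L$, such that the subgroups $\alpha(L)$ and $\sigma\alpha(L)\sigma^{-1}$ commute elementwise and intersect trivially.
\end{definition}

\begin{restatable*}{theorem}{ThreeTheorem}\label{thm:three}
Let $G$ be a finitely generated group, and suppose that there is a displacement triple $(L,\alpha,\sigma)$ with $L\leq G$. Then there are finitely generated subgroups $H_1,H_2,H_3\leq G$ such that $H_1H_2H_3$ has undecidable membership problem. This applies to every finitely generated regular branch group. In particular, the rational subset membership problem of the Grigorchuk group is undecidable.
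\end{restatable*}

The starting point for Theorem~\ref{thm:two} is the method of Bishop, Ferov, and Pengitore \cite[Section~5]{BFP}, which builds on \cite{Leonov,Rozhkov,Grigorchuk05}. They record which cosets of the branching subgroup $K$ contain a solution of a conjugacy equation, split the equation along the tree, and show that the same cosets occur in $\Gamma$ as in its deep finite quotients. Their argument terminates because the two elements being compared get shorter. For tuples of elements, we obtain termination from the structure of finitely generated subgroups instead. In the following statement, $\oG$ denotes the closure of $\Gamma$ in the automorphism group of the binary tree.

\begin{restatable*}{theorem}{TupleTheorem}\label{thm:tuples}
Let $g_1,\dots,g_m,h_1,\dots,h_m\in\Gamma$, and suppose that $x\in\oG$ satisfies $xg_ix^{-1}=h_i$ for all $i$. Then for every $n$ there is an element $y\in\Gamma$ which acts on the $n$-th level of the tree as $x$ does and satisfies $yg_iy^{-1}=h_i$ for all $i$.
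\end{restatable*}

For $m=1$, this is a reformulation of the hereditary conjugacy separability proven in \cite{BFP}. Membership in $H_1H_2$ leads to a wider class of equations, which may also relate an unknown to its own restriction to a subtree. Such equations are responsible for the non-closed product of \cite{DR}, but they force the unknown to be short, so they can be solved by a finite search. Everything else reduces to Theorem~\ref{thm:tuples}. With a third subgroup one can also multiply unknowns, and a self-referential equation can then record the whole run of a machine.

\subsection{Applications}
We list some consequences, which are proven in the sections containing the corresponding theorems. The first one concerns separability.

\begin{restatable*}{corollary}{SepCor}\label{cor:separable}
Let $U$ be a finite-index subgroup of $\Gamma$. If two finite tuples of elements of $U$ are simultaneously conjugate in every finite quotient of $U$, then they are simultaneously conjugate in $U$.
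\end{restatable*}

The algorithm behind Theorem~\ref{thm:two} solves two further problems. The second of them includes the twisted conjugacy problem for arbitrary endomorphisms of $\Gamma$.

\begin{restatable*}{corollary}{AlgCor}\label{cor:algorithms}
The following problems are decidable.
\begin{enumerate}[label=(\roman*)]
\item Given a finitely generated subgroup $H\leq\Gamma$ and two finite tuples of elements of $\Gamma$, determine whether an element of $H$ conjugates the first tuple to the second.
\item Given homomorphisms $\varphi,\psi\colon F\to\Gamma$ from a free group of finite rank and elements $u,v\in\Gamma$, determine whether $\varphi(w)u=v\psi(w)$ for some $w\in F$.
\end{enumerate}
\end{restatable*}

For comparison, the simultaneous conjugacy problem in the much larger group of all bounded automata was solved by Bondarenko, Bondarenko, Sidki, and Zapata \cite{BBSZ}. Finally, Theorem~\ref{thm:three} covers many familiar groups besides $\Gamma$.

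\begin{restatable*}{corollary}{ExCor}\label{cor:examples}
Each of the following groups contains a product of three finitely generated subgroups with undecidable membership problem:
\begin{enumerate}[label=(\roman*)]
\item every infinite finitely generated subgroup of $\Gamma$,
\item the Gupta--Sidki groups and the Hanoi towers group on three pegs, and
\item the Basilica group.
\end{enumerate}
\end{restatable*}

Since submonoids of a torsion group are subgroups, $\Gamma$ has decidable submonoid membership problem and undecidable rational subset membership problem. The first group shown to have these two properties was a nilpotent group, due to Bodart \cite{Bodart}. The Grigorchuk group gives an example which is a torsion group.

\section{Preliminaries}
Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$. We write $G'$ for the commutator subgroup of $G$ and $C_G(g)$ for the centraliser of $g$. Elements are given to algorithms as words in the generators, and subgroups are given by finite generating sets.

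\subsection{Groups acting on rooted trees}
Let $T$ be the rooted tree of finite words over a finite alphabet with at least two letters, and let $\partial T$ be the space of infinite words. The words of length $n$ form the \emph{$n$-th level}. Two vertices are \emph{incomparable} if neither is a prefix of the other. For $g\in\Aut(T)$ and a vertex $v$, the \emph{restriction} $g|_v\in\Aut(T)$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that
\begin{equation}\label{eq:cocycle}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
We denote by $\lambda_v(g)$ the automorphism which sends $vw$ to $v\,g(w)$ and fixes all words not beginning with $v$. Each $\lambda_v$ is an injective homomorphism, and the images of $\lambda_u$ and $\lambda_v$ generate their direct product when $u$ and $v$ are incomparable.

The only property of a \emph{regular branch group} $G\leq\Aut(T)$ that we need is part of the definition: $G$ has a non-trivial finite-index subgroup $L$ such that $\lambda_v(L)\leq L$ for every vertex $v$.

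\subsection{The Grigorchuk group and the subgroup \texorpdfstring{$K$}{K}}
Until the end of Section~\ref{sec:two}, the alphabet is $\{0,1\}$. The Grigorchuk group $\Gamma$ is generated by the automorphism $a$ which changes the first letter of each non-empty word, together with
\[
b=\lambda_0(a)\lambda_1(c),\qquad c=\lambda_0(a)\lambda_1(d),\qquad d=\lambda_1(b).
\]
Let $\ell$ be the word length with respect to these generators, let $\Stab_\Gamma(n)$ be the pointwise stabiliser of the $n$-th level, and let $K$ be the normal closure of $(ab)^2$. We use the following standard facts, for which see \cite[Chapter~VIII]{Harpe} and \cite{Grigorchuk05}.
\begin{itemize}
\item The group $\Gamma$ is an infinite torsion group, and $\{1,b,c,d\}$ is a Klein four-group.
\item We have $\Stab_\Gamma(3)\leq K\leq\Stab_\Gamma(1)$, and $\lambda_v(K)\leq K$ for every vertex $v$.
\item Every finite-index subgroup contains some $\Stab_\Gamma(n)$. This is the \emph{congruence subgroup property}.
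\item For $g\in\Gamma$ and $i\in\{0,1\}$, we have $g|_i\in\Gamma$ and
\begin{equation}\label{eq:contraction}
\ell(g|_i)\leq(\ell(g)+1)/2 .
\end{equation}
\end{itemize}
By \eqref{eq:contraction}, the restrictions of a given element to all sufficiently deep vertices lie in the set $\Nuc=\{1,a,b,c,d\}$.

The closure $\oG$ consists of the automorphisms which agree on each level with some element of $\Gamma$. It is a compact group, and it contains the restrictions of its elements. As $\Stab_\Gamma(3)\leq K$, the quotient map $\Gamma\to\Gamma/K$ extends to a homomorphism
\[
\pi\colon\oG\to\Gamma/K
\]
whose value depends only on the action on the third level. As $K\leq\Stab_\Gamma(1)$, the coset $\pi(x)$ determines the action of $x$ on the first level.

The next lemma is a form of the lifting property used in \cite{Rozhkov,LMU,BFP}.

\begin{lemma}\label{lem:lift}
Let $x\in\oG$ and $y\in\Aut(T)$ agree on the $n$-th level. Suppose that $y|_v\in\Gamma$ and $\pi(y|_v)=\pi(x|_v)$ for every vertex $v$ of that level. Then $y\in\Gamma$ and $\pi(y)=\pi(x)$.
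\end{lemma}
\begin{proof}
Choose $z\in\Gamma$ agreeing with $x$ on level $n+3$. Then $\pi(z)=\pi(x)$, and $\pi(z|_v)=\pi(x|_v)$ whenever $|v|=n$. Hence each $k_v=(z|_v)^{-1}y|_v$ lies in $K$, and $y=z\prod_{|v|=n}\lambda_v(k_v)\in zK$.
\end{proof}

We also need the computation at the base of the induction in \cite{BFP}. The values of $\pi(C_\Gamma(g))$ for $g\in\Nuc$ go back to \cite{Grigorchuk05}.

\begin{lemma}[Lemmas~5.9 and~5.10 in \cite{BFP}]\label{lem:base}
Let $g,h\in\Nuc$ and $x\in\Gamma$, and suppose that $xgx^{-1}$ and $h$ agree on the sixth level. Then $g=h$ and $\pi(x)\in\pi(C_\Gamma(g))$. Moreover, $\pi(C_\Gamma(b))=\pi(\{1,b,c,d\})$.
\end{lemma}

Since only the action of $x$ on the sixth level matters here, the lemma also holds for $x\in\oG$.

\subsection{Finitely generated subgroups}
We recall three results on subgroups of $\Gamma$. We state the first one in the form obtained by combining it with the congruence subgroup property.

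\begin{theorem}[Grigorchuk and Wilson \cite{GW}]\label{thm:GW}
If $H\leq\Gamma$ is finitely generated and $\overline H$ is its closure in $\oG$, then $\overline H\cap\Gamma=H$.
\end{theorem}

Let $V$ be a non-empty finite set of pairwise incomparable vertices. A subgroup $D\leq\Gamma$ is a \emph{diagonal block} supported on $V$ if $D\leq\prod_{v\in V}\lambda_v(\Gamma)$ and, for each $v\in V$, the map $g\mapsto g|_v$ is an isomorphism from $D$ onto a finite-index subgroup of $\Gamma$.

\begin{theorem}[Francoeur, Grigorchuk, Leemann, and Nagnibeda; Theorem~1.1 in \cite{FGLN}]\label{thm:block}
Every finitely generated subgroup of $\Gamma$ has a finite-index subgroup of the form $D_1\times\dots\times D_k$, with $k\geq0$, where the $D_j$ are diagonal blocks supported on disjoint sets whose union consists of pairwise incomparable vertices.
\end{theorem}

\emph{R\"over's group} consists of the homeomorphisms $f$ of $\partial T$ with the following property: for all sufficiently large $n$ and each word $u$ of length $n$, there are a word $w_u$ and an element $p_u\in\Gamma$ such that
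\begin{equation}\label{eq:roever}
f(u\xi)=w_u\,p_u(\xi)\qquad\text{for all }\xi\in\partial T.
\end{equation}
R\"over identified this group with the abstract commensurator of $\Gamma$, which gives the following.

\begin{theorem}[R\"over \cite{Roever}]\label{thm:roever}
Every isomorphism between finite-index subgroups of $\Gamma$ coincides, on some finite-index subgroup, with conjugation by an element of R\"over's group.
\end{theorem}

The last two theorems allow us to describe subgroups, up to finite index, by a finite amount of explicit data.

\begin{definition}\label{def:standard}
Let $V$ be a finite set of vertices such that each infinite word has exactly one prefix in $V$. Let $\iota\colon V\to\{0,1,\dots,r\}$ be a map, and let $p_v\in\Gamma$ for $v\in V$. The \textbf{standard subgroup} defined by these data is
\[
B=\Big\{\prod_{v\in V}\lambda_v\big(p_v\,x_{\iota(v)}\,p_v^{-1}\big)\ \Big|\ x_0=1\text{ and }x_1,\dots,x_r\in K\Big\}\leq K .
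\]
\end{definition}

Note that $B$ is a homomorphic image of $K^r$, and that a finite generating set of $B$ can be computed from the data.

\begin{lemma}\label{lem:standard}
Given a finitely generated subgroup $H\leq\Gamma$, one can compute the data of a standard subgroup $B\leq H$ and a finite set $R\subseteq H$ such that $H=RB$.
\end{lemma}
\begin{proof}
We first show that $B$ exists. A diagonal block supported on $\{v_1,\dots,v_s\}$ has the form
\[
D=\Big\{\prod_{i=1}^s\lambda_{v_i}(\varphi_i(g))\ \Big|\ g\in U\Big\},
\]
where $U$ has finite index in $\Gamma$ and each $\varphi_i\colon U\to\Gamma$ is an injective homomorphism with finite-index image. By Theorem~\ref{thm:roever} and the congruence subgroup property, for large $n$ we have $\Stab_\Gamma(n)\leq U$, and on $\Stab_\Gamma(n)$ each $\varphi_i$ is conjugation by a homeomorphism $f_i$ satisfying $f_i(u\xi)=w_{i,u}\,p_{i,u}(\xi)$ for $|u|=n$. For fixed $i$, the words $w_{i,u}$ are pairwise incomparable, and
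\[
\varphi_i(\lambda_u(x))=\lambda_{w_{i,u}}\big(p_{i,u}\,x\,p_{i,u}^{-1}\big)\qquad\text{for }x\in K .
\]
The subgroup $\prod_{|u|=n}\lambda_u(K)$ has finite index in $\Stab_\Gamma(n)$. Therefore, the elements
\[
\prod_{|u|=n}\ \prod_{i=1}^s\lambda_{v_iw_{i,u}}\big(p_{i,u}\,x_u\,p_{i,u}^{-1}\big),\qquad x_u\in K,
\]
form a finite-index subgroup of $D$. We do this for every block given by Theorem~\ref{thm:block}, using separate parameters for different blocks. We then complete the resulting set of incomparable vertices to a set $V$ as in Definition~\ref{def:standard}, putting $\iota=0$ on the added vertices. This yields a standard subgroup of finite index in $H$.

To find one, enumerate all data of standard subgroups $B$ and all finite sets $R\subseteq\Gamma$ containing $1$. In parallel, try to verify that $R$ and the generators of $B$ lie in $H$, and that $hr\in RB$ for every $r\in R$ and every $h$ which is a generator of $H$ or the inverse of one. When these conditions hold, they can be verified by enumerating words and using the solution of the word problem. They are equivalent to $B\leq H$ and $H=RB$, so the search terminates.
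\end{proof}

For $H\leq\Gamma$ and a vertex $v$, we write
\[
H_v=\{g|_v\mid g\in H\text{ and }g(v)=v\}.
\]
This is a homomorphic image of a finite-index subgroup of $H$. In particular, it is finitely generated whenever $H$ is.

\begin{lemma}\label{lem:dichotomy}
Let $H\leq\Gamma$ be finitely generated. Then there is an $n$ such that, for every vertex $u$ of the $n$-th level, $H_u$ is either finite or of finite index in $\Gamma$.
\end{lemma}
\begin{proof}
Let $B$ be a standard subgroup of finite index in $H$, and let $n$ be the greatest length of a word in the corresponding set $V$. A word $u$ of length $n$ can be written as $u=vw$ with $v\in V$. As $B$ fixes $v$, we have $B_u=(B_v)_w$, and $B_v$ is either trivial or equal to $K$. In the second case, $B_u$ contains $K$ because $\lambda_w(K)\leq K$. The lemma follows, since $B_u$ has finite index in $H_u$.
\end{proof}

\section{Simultaneous conjugacy in the Grigorchuk group}\label{sec:tuples}
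This section is devoted to Theorem~\ref{thm:tuples}. It is convenient to replace a tuple by the subgroup that it generates.

\begin{definition}
A pair $(H,x)$ is \textbf{admissible} if $H\leq\Gamma$ is finitely generated, $x\in\oG$, and $xHx^{-1}\leq\Gamma$. A \textbf{replacement} for such a pair is an element $y\in\Gamma$ such that $\pi(y)=\pi(x)$ and $ygy^{-1}=xgx^{-1}$ for all $g\in H$.
\end{definition}

Lemma~\ref{lem:glue} shows that replacements can be assembled from replacements on the subtrees. Lemmas~\ref{lem:finite} and~\ref{lem:finite-index} then treat the two alternatives of Lemma~\ref{lem:dichotomy}.

\begin{lemma}\label{lem:glue}
Let $(H,x)$ be admissible. Then $(H_v,x|_v)$ is admissible for every vertex $v$. If $(H_v,x|_v)$ has a replacement for every vertex $v$ of the $n$-th level, then $(H,x)$ has a replacement which agrees with $x$ on the $n$-th level.
\end{lemma}
\begin{proof}
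For $g\in H$, write $\varphi(g)=xgx^{-1}\in\Gamma$. Applying \eqref{eq:cocycle} to $xg=\varphi(g)x$ gives
\begin{equation}\label{eq:intertwine}
x|_{g(v)}\,g|_v=\varphi(g)|_{x(v)}\,x|_v .
\end{equation}
When $g(v)=v$, this says that $x|_v$ conjugates $g|_v$ into $\Gamma$, which proves the first claim.

Choose one vertex $v$ in each $H$-orbit on the $n$-th level, and let $y_v$ be a replacement for $(H_v,x|_v)$. The element $z_v=(x|_v)^{-1}y_v$ lies in $\ker\pi$ and centralises $H_v$. For $u=g(v)$ with $g\in H$, set
\[
z_u=g|_v\,z_v\,(g|_v)^{-1}\in\ker\pi .
\]
A different choice of $g$ multiplies $g|_v$ on the right by an element of $H_v$, so $z_u$ is well defined. By \eqref{eq:cocycle}, we have $z_{h(u)}\,h|_u=h|_u\,z_u$ for all $h\in H$ and all $u$ of length $n$. In other words, $z=\prod_{|u|=n}\lambda_u(z_u)$ centralises $H$.

Put $y=xz$. This automorphism agrees with $x$ on the $n$-th level and satisfies $ygy^{-1}=\varphi(g)$ for $g\in H$. For $u=g(v)$ as above, \eqref{eq:intertwine} yields
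\[
y|_u=x|_u\,z_u=\varphi(g)|_{x(v)}\;y_v\,(g|_v)^{-1}\in\Gamma,
\]
and $\pi(y|_u)=\pi(x|_u)$ because $z_u\in\ker\pi$. Lemma~\ref{lem:lift} now shows that $y\in\Gamma$ and $\pi(y)=\pi(x)$.
\end{proof}

\begin{lemma}\label{lem:finite}
Every admissible pair $(H,x)$ with $H$ finite has a replacement.
\end{lemma}
\begin{proof}
Choose $n$ such that all restrictions of elements of $H\cup xHx^{-1}$ to the $n$-th level lie in $\Nuc$. For $|v|=n$, both $H_v$ and its conjugate by $x|_v$ are then contained in $\Nuc$, by \eqref{eq:intertwine}. In view of Lemma~\ref{lem:glue}, we may therefore assume that $H$ and $xHx^{-1}$ are themselves contained in $\Nuc$.

By Lemma~\ref{lem:base}, the element $x$ centralises $H$. A subgroup contained in $\Nuc$ is either cyclic or equal to $\{1,b,c,d\}$. If $H=\langle g\rangle$, then Lemma~\ref{lem:base} provides $y\in C_\Gamma(g)$ with $\pi(y)=\pi(x)$. If $H=\{1,b,c,d\}$, then $x$ centralises $b$, and the same lemma provides $y\in\{1,b,c,d\}$ with $\pi(y)=\pi(x)$. In both cases, $y$ centralises $H$ and is a replacement.
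\end{proof}

\begin{lemma}\label{lem:finite-index}
If $(H,x)$ is admissible and $H$ has finite index in $\Gamma$, then $x\in\Gamma$. In particular, $x$ is a replacement for $(H,x)$.
\end{lemma}
\begin{proof}
The closure of $xHx^{-1}$ is $x\overline Hx^{-1}$, which has finite index in $\oG$. By Theorem~\ref{thm:GW}, the subgroup $xHx^{-1}$ has finite index in $\Gamma$. Theorem~\ref{thm:roever} then gives an element $f$ of R\"over's group such that the homeomorphism $\rho=f^{-1}x$ of $\partial T$ centralises a finite-index subgroup of $\Gamma$. Hence $\rho$ centralises $\lambda_v(K)$ for all sufficiently long words $v$.

If $\rho$ were non-trivial, there would be arbitrarily long words $v$ with $\rho(v\,\partial T)\cap v\,\partial T=\emptyset$. For $k\in K\setminus\{1\}$, the elements $\lambda_v(k)$ and $\rho\lambda_v(k)\rho^{-1}$ would then have disjoint non-empty supports, a contradiction. Thus $x=f$. Comparing with \eqref{eq:roever}, we see that $w_u=x(u)$ and $x|_u=p_u\in\Gamma$ for all $u$ on some level. Lemma~\ref{lem:lift}, applied with $y=x$, gives $x\in\Gamma$.
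\end{proof}

\TupleTheorem
\begin{proof}
By Lemmas~\ref{lem:dichotomy}, \ref{lem:glue}, \ref{lem:finite}, and~\ref{lem:finite-index}, every admissible pair has a replacement. Let $H=\langle g_1,\dots,g_m\rangle$. The pair $(H,x)$ is admissible, and the hypothesis of Lemma~\ref{lem:glue} is now satisfied for every $n$. That lemma provides the required element $y$.
\end{proof}

\SepCor
\begin{proof}
Choose $n$ with $\Stab_\Gamma(n)\leq U$. The tuples are conjugate in $U/\Stab_\Gamma(j)$ for every $j\geq n$, so by compactness they are conjugate by some $x\in\overline U$. The element $y$ given by Theorem~\ref{thm:tuples} agrees with an element of $U$ on the $n$-th level, and so it lies in $U$.
\end{proof}

The next section uses the following algorithmic consequence.

\begin{lemma}\label{lem:decide-tuples}
Given $g_1,\dots,g_m,h_1,\dots,h_m\in\Gamma$ and $\gamma\in\Gamma/K$, one can decide whether there is an element $x\in\Gamma$ such that $\pi(x)=\gamma$ and $xg_i=h_ix$ for all $i$.
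\end{lemma}
\begin{proof}
Run two searches in parallel: one for a solution in $\Gamma$, and one for an $n\geq3$ such that there is no solution in the finite group $\Gamma/\Stab_\Gamma(n)$. If the second search never succeeds, then there is a solution in $\oG$ by compactness. Theorem~\ref{thm:tuples}, applied with $n=3$, then shows that the first search succeeds.
\end{proof}

\section{Products of two subgroups}\label{sec:two}
Here we prove Theorem~\ref{thm:two}. In Subsection~\ref{sub:systems}, we introduce a class of systems of equations which is stable under passing to restrictions, and we show that their solvability is decidable. In Subsection~\ref{sub:two-main}, we express membership in a product of two subgroups by such systems.

\subsection{Splitting systems}\label{sub:systems}
Fix a finite set of variables. A \emph{term} is either a constant $p\in\Gamma$ or an expression $pxq$, where $p,q\in\Gamma$ and $x$ is a variable. Thus a term involves at most one variable, and multiplying a term by constants gives a term.

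\begin{definition}
A \textbf{splitting system} consists of
\begin{itemize}
\item a \textbf{constraint} $\gamma(x)\in\Gamma/K$ for each variable $x$,
\item finitely many \textbf{links}, that is, equations $s=t$ between terms, and
\item finitely many \textbf{splittings}, where a splitting of a variable $x$ is a pair of equations $x|_0=t_0$ and $x|_1=t_1$ in which $t_0$ and $t_1$ are terms.
\end{itemize}
A \textbf{solution} is an assignment of elements of $\Gamma$ to the variables which satisfies all the equations and has $\pi(x)=\gamma(x)$ for every variable $x$.
\end{definition}

We extend $\gamma$ to terms by $\gamma(p)=\pi(p)$ and $\gamma(pxq)=\pi(p)\gamma(x)\pi(q)$. Observe that the constraints prescribe how each term acts on the first level. The \emph{graph} of a system has the variables as vertices, with an edge $x\to y$ whenever $y$ occurs on a right-hand side of a splitting of $x$. Loops are allowed and count as cycles.

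The following procedure is modelled on the unification of first-order terms (see \cite{MM}).

\begin{proposition}\label{prop:systems}
One can decide whether a given splitting system has a solution.
\end{proposition}
\begin{proof}
A link between two constants can be checked and then deleted, so a system without variables poses no problem. We reduce every other system to finitely many smaller ones, comparing systems first by the number of variables and then by the number of splittings. Whenever one of the checks below fails, the system under consideration has no solution.

We begin by describing how to eliminate a variable $x$ that is required to equal a term $t$ not involving $x$. We check that $\gamma(x)=\gamma(t)$ and substitute $t$ for $x$ in all terms. It remains to rewrite each splitting $x|_i=t_i$, $i\in\{0,1\}$. If $t$ is a constant, then it becomes two links. If $t=pyq$, then \eqref{eq:cocycle} turns it into
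\[
y|_{q(i)}=\big(p|_{yq(i)}\big)^{-1}\,t_i\,(q|_i)^{-1},\qquad i\in\{0,1\}.
\]
The letter $yq(i)$ is determined by $\gamma(y)$, so this is a splitting of $y$.

We now apply the first of the following cases that occurs.

\smallskip
\noindent\textbf{Case 1:} \emph{some link contains a variable on one side which does not occur on the other side.}
Solve the link for this variable and eliminate it.

\smallskip
\noindent\textbf{Case 2:} \emph{some variable has two splittings, say $x|_i=s_i$ and $x|_i=t_i$.}
Replace the second splitting by the links $s_0=t_0$ and $s_1=t_1$.

\smallskip
\noindent\textbf{Case 3:} \emph{the graph has a directed cycle.}
Let $C$ be the maximum of $\ell(p)+\ell(q)$ over the terms $pyq$ in the system. For each edge $x\to y$, every solution satisfies
\[
\ell(y)\leq(\ell(x)+1)/2+C
\]
by \eqref{eq:contraction}. If $M$ is the largest length of the value of a variable on the cycle, it follows that $M\leq(M+1)/2+C$, that is, $M\leq2C+1$. Choose a variable on the cycle, try each of its finitely many possible values, and eliminate it.

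\smallskip
\noindent\textbf{Case 4:} \emph{none of the above holds.}
The graph has no directed cycles, so some variable $x$ has no incoming edge. Each link involving $x$ has $x$ on both sides, so these links can be written as
\begin{equation}\label{eq:self-links}
xg_j=h_jx,\qquad j=1,\dots,m,
\end{equation}
with $g_j,h_j\in\Gamma$. Apart from these links, $x$ occurs only on the left-hand sides of at most one splitting.

If $x$ has no splitting, then the conditions on $x$ are independent of the other variables. We check that they can be satisfied using Lemma~\ref{lem:decide-tuples}, and we delete $x$ together with its links.

Suppose that $x$ has the splitting $x|_0=t_0$, $x|_1=t_1$. The terms $t_0$ and $t_1$ do not involve $x$. We check that $(\gamma(x),\gamma(t_0),\gamma(t_1))$ belongs to the fixed finite set
\[
\{(\pi(g),\pi(g|_0),\pi(g|_1))\mid g\in\Gamma\}.
\]
If it does, then Lemma~\ref{lem:lift} shows that, for any values of the other variables respecting their constraints, there is exactly one $x\in\Gamma$ which satisfies its constraint and its splitting. By \eqref{eq:cocycle}, this element satisfies \eqref{eq:self-links} if and only if, for each $j$, the elements $g_j$ and $h_j$ agree on the first level and
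\[
t_{g_j(i)}\;g_j|_i=h_j|_{x(i)}\;t_i\qquad\text{for }i\in\{0,1\}.
\]
We check the former condition. The latter equations are links which do not involve the variable $x$, because the letter $x(i)$ is determined by $\gamma(x)$. We add them to the system and delete $x$, its splitting, and the links \eqref{eq:self-links}.

\smallskip
Case~2 keeps the variables and lowers the number of splittings, while the other cases lower the number of variables. In each case, the original system is solvable exactly when one of the finitely many new systems is. This completes the induction.
\end{proof}

\subsection{Main statements}\label{sub:two-main}
We first observe that standard subgroups are defined by splitting systems.

\begin{lemma}\label{lem:define}
From the data of a standard subgroup $B$, one can construct a splitting system with a distinguished variable $z$ such that $B$ is the set of values taken by $z$ in the solutions.
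\end{lemma}
\begin{proof}
We use the notation of Definition~\ref{def:standard}. Take variables $x_1,\dots,x_r$, together with a variable $z_u$ for every prefix $u$ of a word in $V$, and constrain all of them to lie in $K$. For $v\in V$, impose the link $z_v=p_vx_{\iota(v)}p_v^{-1}$, where $x_0$ stands for the constant $1$. For each proper prefix $u$ of a word in $V$, impose the splitting $z_u|_0=z_{u0}$, $z_u|_1=z_{u1}$. As $K\leq\Stab_\Gamma(1)$, this splitting says that $z_u=\lambda_0(z_{u0})\lambda_1(z_{u1})$.

Since $K$ is normal and contains $\lambda_0(K)\lambda_1(K)$, every choice of $x_1,\dots,x_r\in K$ extends to a unique solution. In that solution, the variable $z$ attached to the empty word takes the value $\prod_{v\in V}\lambda_v(p_vx_{\iota(v)}p_v^{-1})$.
\end{proof}

\TwoTheorem
\begin{proof}
Using Lemma~\ref{lem:standard}, compute standard subgroups $B_1,B_2$ and finite sets $R_1,R_2$ with $H_i=R_iB_i$. Then $H_1H_2=R_1B_1B_2R_2^{-1}$. It therefore suffices to decide whether $h\in B_1B_2$ for each of the finitely many elements $h=r_1^{-1}gr_2$ with $r_i\in R_i$.

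Take the systems given by Lemma~\ref{lem:define} for $B_1$ and $B_2$, on disjoint sets of variables, and let $z$ and $z'$ be their distinguished variables. Add the link $z=hz'$. The resulting splitting system has a solution if and only if $h\in B_1B_2$, and Proposition~\ref{prop:systems} applies.
\end{proof}

\AlgCor
\begin{proof}
For (i), let the tuples be $(g_j)$ and $(h_j)$, and write $H=RB$ as in Lemma~\ref{lem:standard}. For each $r\in R$, add the links $rzg_j=h_jrz$ to the system of Lemma~\ref{lem:define}, and apply Proposition~\ref{prop:systems}.

For (ii), we note that Theorem~\ref{thm:two} also holds in $\Gamma\times\Gamma$. Indeed, for finitely generated $H_1,H_2\leq\Gamma\times\Gamma$, Schreier's method gives generators of $H_i^0=H_i\cap(K\times K)$ and finite sets $R_i$ with $H_i=R_iH_i^0$. As before, it suffices to decide membership in $H_1^0H_2^0$. We do so by first testing membership in $K\times K$ and then applying the embedding $(x,y)\mapsto\lambda_0(x)\lambda_1(y)$ of $K\times K$ into $\Gamma$. Now take
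\[
H_1=\{(\varphi(w),\psi(w))\mid w\in F\}\quad\text{and}\quad H_2=\{(uyu^{-1},y)\mid y\in\Gamma\}.
\]
The equation $\varphi(w)u=v\psi(w)$ has a solution if and only if $(vu^{-1},1)\in H_1H_2$.
\end{proof}

\section{Products of three subgroups}\label{sec:three}
We now turn to Theorem~\ref{thm:three}. For a displacement triple $(L,\alpha,\sigma)$, we always write
\[
\beta(x)=\sigma\alpha(x)\sigma^{-1}.
\]
By Definition~\ref{def:triple}, the map $(x,y)\mapsto\beta(x)\alpha(y)$ is an injective homomorphism from $L\times L$ to $L$. It plays the role of assembling a tree automorphism from its restrictions. By induction, for every $n$ the map $\Theta_n\colon L^{n+1}\to L$ given by
\begin{equation}\label{eq:theta}
\Theta_n(x_0,\dots,x_n)=\beta(x_0)\cdot\alpha\beta(x_1)\cdots\alpha^{n-1}\beta(x_{n-1})\cdot\alpha^n(x_n)
\end{equation}
is an injective homomorphism. In particular, the subgroups $\alpha^j\beta(L)$, $j\geq0$, commute with one another.

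The proof has three steps. In Subsection~\ref{sub:commutator}, we arrange that $\alpha(L)\leq L'$. In Subsection~\ref{sub:machines}, we simulate a machine by iterating a word map on a direct power of $L$. In Subsection~\ref{sub:three-main}, we collect all the iterates in the solution of a single system of equations, and we convert that system into a product of three subgroups.

\subsection{Passing to the commutator subgroup}\label{sub:commutator}
The following lemma is a variant of the double commutator argument familiar from the theory of branch groups.

\begin{lemma}\label{lem:normalise}
If $(L,\alpha,\sigma)$ is a displacement triple, then there is a displacement triple $(L_1,\alpha_1,\sigma_1)$ with $L_1\leq L$ and $\alpha_1(L_1)\leq L_1'$.
\end{lemma}
\begin{proof}
For $x\in L$, we have $[\alpha(x),\sigma]=\alpha(x)\beta(x)^{-1}$. In particular, $[\alpha(\sigma),\sigma]$ conjugates $\alpha^2(x)$ to $\alpha\beta(x)$, so $(L,\alpha^2,[\alpha(\sigma),\sigma])$ is a displacement triple. After replacing the given triple by this one, we may assume that $\sigma\in L'$.

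Let $k_1,\dots,k_m$ generate $L$, let $N$ be the normal closure of $\sigma$ in $L$, and set
\[
L_1=\big\langle\sigma,\ \alpha(\sigma),\ [\alpha(k_1),\sigma],\dots,[\alpha(k_m),\sigma]\big\rangle\leq L'.
\]
For every $x\in L$, the group $L_1$ contains an element $\tilde x\in\alpha(x)\beta(L)$. Since $\alpha(x\sigma x^{-1})=\tilde x\alpha(\sigma)\tilde x^{-1}$, we get $\alpha(N)\leq L_1$. For $y\in N$, we then have $\alpha([x,y])=[\tilde x,\alpha(y)]\in L_1'$, and so $\alpha([L,N])\leq L_1'$. On the other hand, for all $x,y\in L$,
\[
\alpha([x,y])=\big[\alpha(x),[\alpha(y),\sigma]\big]\in[L,N].
\]
Altogether,
\[
\alpha^2(L_1)\leq\alpha^2(L')\leq\alpha([L,N])\leq L_1'.
\]
The group $L_1$ is non-trivial, because $\alpha(L)\neq\beta(L)$ forces $\sigma\neq1$. Finally, $\alpha^2(L_1)$ is contained in $\alpha(L)$, and its conjugate by $\sigma$ is contained in $\beta(L)$. Hence $(L_1,\alpha^2,\sigma)$ is the required triple.
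\end{proof}

\subsection{Machines and word maps}\label{sub:machines}
A \emph{word map} $L^r\to L^s$ is a map whose coordinates are group words, without constants, in the $r$ arguments. Tuples are multiplied and inverted coordinatewise, and homomorphisms are applied to them coordinatewise. Compositions, products, and inverses (taken pointwise) of word maps are word maps, and word maps commute with homomorphisms.

Counter machines were encoded in wreath recursions by Bartholdi and Mitrofanov \cite{BM}, who construct a group for each machine. Here the group is given in advance, and we use the following local form of a counter machine.

A \emph{pebble machine} works on cells numbered $0,1,2,\dots$. It has a head and three pebbles, labelled $0$, $1$, and $2$, several of which may share a cell. Its set of states is $Q\cup\{q_+\}$, where $Q$ is a finite set containing a distinguished state $q_-$, and $q_+\notin Q$. For every $q\in Q$ and $A\subseteq\{0,1,2\}$ there is one instruction, which is executed when the state is $q$ and $A$ is the set of pebbles in the cell of the head. The instruction specifies a new state, a move $\delta(q,A)\in\{-1,0,1\}$ of the head, and, for each pebble in $A$, whether it is left in place, carried with the head, or erased. The machine stops in the state $q_+$, and the instructions for $q_-$ change nothing. A run is \emph{accepting} if it reaches $q_+$ with all pebbles erased, and \emph{rejecting} if it reaches $q_-$. No run is both.

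Two disjoint subsets of $\mathbb N$ are \emph{recursively inseparable} if no decidable set contains one of them and is disjoint from the other.

\begin{lemma}\label{lem:pebble}
There are a pebble machine and a computable sequence of initial configurations $(C_e)_{e\in\mathbb N}$, from which the head never moves to the left of cell $0$, such that the sets
\begin{align*}
I_+&=\{e\mid\text{the run from $C_e$ is accepting}\},\\
I_-&=\{e\mid\text{the run from $C_e$ is rejecting}\}
\end{align*}
are recursively inseparable.
\end{lemma}
\begin{proof}
Let $(\phi_e)$ be a standard enumeration of the partial recursive functions. By Minsky's theorem \cite{Minsky}, there is a two-counter machine which, started with counters $(2^e,0)$, accepts if $\phi_e(e)=0$, rejects if $\phi_e(e)$ is defined and non-zero, and otherwise runs forever. The usual diagonal argument shows that the sets of accepted and rejected numbers are recursively inseparable. We may assume that a counter is decreased only when it is positive.

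To simulate this machine, keep pebble $0$ in cell $0$ and, for $i=1,2$, keep pebble $i$ in the cell whose number is the value of the $i$-th counter. Each simulated step begins with the head in cell $0$, where it sees which counters are zero. To change the $i$-th counter, the head walks right until it finds pebble $i$, carries it one cell, and walks back to pebble $0$. If the counter machine rejects, we enter $q_-$. If it accepts, the head walks right and erases the pebbles it meets, remembering which have been erased, and then enters $q_+$.
\end{proof}

We fix this machine and the sets $I_+$ and $I_-$ for the rest of the paper.

\begin{proposition}\label{prop:wordmap}
Let $(L,\alpha,\sigma)$ be a displacement triple with $\alpha(L)\leq L'$. Then there are an integer $M$, a word map $W\colon L^M\to L^M$, and a computable sequence of tuples $s_e\in L^M$ such that
\begin{enumerate}[label=(\roman*)]
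\item if $e\in I_+$, then $W^n(s_e)=(1,\dots,1)$ for some $n$, and the first coordinate of $W^i(s_e)$ is trivial for every $i\geq0$;
\item if $e\in I_-$, then the first coordinate of $W^i(s_e)$ is non-trivial for some $i\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix generators $k_1,\dots,k_m$ of $L$ with $k_1\neq1$. We encode $j\in\mathbb N\cup\{\infty\}$ by the tuple
\[
\sig j=(\alpha^j(k_1),\dots,\alpha^j(k_m))\in L^m,
\]
where $\alpha^\infty$ denotes the trivial endomorphism and $\infty+i=\infty$. Thus $\sig\infty$ is the identity of $L^m$. For $x\in L$, fix a word $w_x$ with $w_x(k_1,\dots,k_m)=x$. Then $w_x(\sig j)=\alpha^j(x)$ for every $j$.

\smallskip
\noindent\textbf{Claim:} There are word maps $S\colon L^m\to L^m$ and $E,D\colon L^m\times L^m\to L^m$ such that, for all $j,j'\in\mathbb N\cup\{\infty\}$, we have $S(\sig j)=\sig{j+1}$ and
\[
E(\sig j,\sig{j'})=\begin{cases}\sig{j+2}&\text{if }j=j',\\ \sig\infty&\text{if }j\neq j',\end{cases}
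\qquad
D(\sig j,\sig{j'})=\begin{cases}\sig\infty&\text{if }j=j',\\ \sig{j+2}&\text{if }j\neq j'.\end{cases}
\]

\noindent\textbf{Proof of Claim:} Let the $i$-th coordinate of $S(X)$ be $w_{\alpha(k_i)}(X)$. As $\alpha(L)\leq L'$, we can write $\alpha(k_i)=\prod_t[x_{it},y_{it}]$ with $x_{it},y_{it}\in L$. Let the $i$-th coordinate of $E(X,Y)$ be
\[
w_\sigma(X)^{-1}\Big(\prod_t\big[w_{\beta(x_{it})}(X),\,w_{\beta(y_{it})}(Y)\big]\Big)w_\sigma(X).
\]
Substitute $X=\sig j$ and $Y=\sig{j'}$. If $j\neq j'$, then $\alpha^j\beta(L)$ commutes with $\alpha^{j'}\beta(L)$, and the result is $1$. If $j=j'$, then the result is
\[
\alpha^j\big(\sigma^{-1}\beta(\alpha(k_i))\sigma\big)=\alpha^{j+2}(k_i).
\]
Finally, put $D(X,Y)=S^2(X)E(X,Y)^{-1}$, where $S^i$ denotes the $i$-th iterate of $S$. This proves the claim.

\smallskip
We encode a configuration at time $n$ by tuples $X_q\in L^m$ for $q\in Q$, and $Y_0,Y_1,Y_2\in L^m$. If the head is in cell $z$, then $X_q=\sig{7n+z}$ when $q$ is the current state, and $X_q=\sig\infty$ otherwise. In particular, all the $X_q$ are trivial in the state $q_+$. If pebble $p$ is in cell $z_p$, then $Y_p=\sig{7n+z_p}$, and if it has been erased, then $Y_p=\sig\infty$. Concatenating these tuples, with $X_{q_-}$ first, gives an element of $L^M$, where $M=m(|Q|+3)$.

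For $q\in Q$ and $A\subseteq\{0,1,2\}$, set $Z^{(0)}=X_q$ and
\[
Z^{(p+1)}=\begin{cases}E\big(Z^{(p)},S^{2p}(Y_p)\big)&\text{if }p\in A,\\ D\big(Z^{(p)},S^{2p}(Y_p)\big)&\text{if }p\notin A,\end{cases}
\qquad p=0,1,2,
\]
and let $Z_{q,A}=Z^{(3)}$. By the claim, on the code of a configuration at time $n$ we have $Z_{q,A}=\sig{7n+z+6}$ if $(q,A)$ is the instruction about to be executed, and $Z_{q,A}=\sig\infty$ for every other pair.

Let $W$ be the word map sending $(X_q,Y_p)$ to $(X_q^{\mathrm{new}},Y_p^{\mathrm{new}})$, where
\begin{align*}
X^{\mathrm{new}}_{q'}&=\prod_{(q,A)\text{ leads to }q'}S^{1+\delta(q,A)}(Z_{q,A}),\\
Y^{\mathrm{new}}_p&=S^7(Y_p)\cdot\prod_{\substack{(q,A)\text{ carries}\\ \text{or erases }p}}S(Z_{q,A})^{-1}\cdot\prod_{(q,A)\text{ carries }p}S^{1+\delta(q,A)}(Z_{q,A}).
\end{align*}
The products over instructions are taken in any fixed order. On the code of a configuration, each of them has at most one non-trivial factor, and for the instruction being executed we have
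\[
S^{1+\delta(q,A)}(Z_{q,A})=\sig{7(n+1)+z+\delta(q,A)}.
\]
If that instruction carries or erases $p$, then $z_p=z$, so $S(Z_{q,A})^{-1}$ cancels $S^7(Y_p)$. Otherwise, $Y_p^{\mathrm{new}}=S^7(Y_p)$. Hence, as long as the machine has not stopped, $W$ sends the code of its configuration at time $n$ to the code of its configuration at time $n+1$.

Let $s_e$ be the code of $C_e$ at time $0$. It can be computed, as a tuple of words in $k_1,\dots,k_m$, by iterating the substitution $k_i\mapsto w_{\alpha(k_i)}$. The first coordinate of a code is non-trivial exactly when the state is $q_-$, since $\alpha$ is injective and $k_1\neq1$. The last configuration of an accepting run has the trivial code, which is fixed by $W$. This proves (i) and (ii).
\end{proof}

\subsection{Main result}\label{sub:three-main}
The non-closed product in \cite{DR} comes from an equation of the shape $x=\beta(k)\alpha(x)$, whose solution would have to repeat the element $k$ along an infinite ray. We insert the word map $W$ into this equation, so that the successive positions along the ray hold the successive configurations of the machine.

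\begin{lemma}\label{lem:history}
In the setting of Proposition~\ref{prop:wordmap}, consider the system
\begin{equation}\label{eq:history}
X=\beta(s_e)\,\alpha(W(X)),\qquad x_1=1,
\end{equation}
in the unknown $X=(x_1,\dots,x_M)\in L^M$. It has a solution if $e\in I_+$, and it has no solution if $e\in I_-$.
\end{lemma}
\begin{proof}
Suppose that $e\in I_+$, choose $n$ with $W^n(s_e)$ trivial, and put
\[
X=\prod_{i=0}^{n-1}\alpha^i\beta\big(W^i(s_e)\big).
\]
The first coordinate of $X$ is trivial. Since $W$ commutes with the homomorphism \eqref{eq:theta}, we have $W(X)=\prod_{i=0}^{n-1}\alpha^i\beta(W^{i+1}(s_e))$, and therefore
\[
\beta(s_e)\,\alpha(W(X))=\prod_{i=0}^{n}\alpha^i\beta\big(W^i(s_e)\big)=X.
\]

Conversely, let $X$ be any solution of \eqref{eq:history}. Applying $W^i$ to the first equation gives
\[
W^i(X)=\beta\big(W^i(s_e)\big)\,\alpha\big(W^{i+1}(X)\big)
\]
for every $i\geq0$. By induction on $n$, it follows that
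\[
X=\Theta_n\big(s_e,W(s_e),\dots,W^{n-1}(s_e),W^n(X)\big).
\]
As $x_1=1$ and $\Theta_n$ is injective, the first coordinate of $W^i(s_e)$ is trivial for all $i<n$. This holds for every $n$, so $e\notin I_-$.
\end{proof}

It remains to express \eqref{eq:history} as a membership problem. The idea of encoding a system of equations by a product of subgroups of a direct power is also used in \cite{KLZ}.

\begin{lemma}\label{lem:three}
Let $f_1,f_2,f_3\colon U\to V$ be group homomorphisms, and consider the following subgroups of $U\times U\times V$:
\begin{align*}
P_1&=\{(z,1,f_1(z))\mid z\in U\},\\
P_2&=\{(z,z,f_2(z))\mid z\in U\},\\
P_3&=\{(1,z,f_3(z))\mid z\in U\}.
\end{align*}
For $v\in V$, we have $(1,1,v)\in P_1P_2P_3$ if and only if $f_1(z)f_2(z)^{-1}f_3(z)=v$ for some $z\in U$.
\end{lemma}
\begin{proof}
The elements of $P_1P_2P_3$ are the triples
\[
\big(z_1z_2^{-1},\ z_2^{-1}z_3,\ f_1(z_1)f_2(z_2)^{-1}f_3(z_3)\big)
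\]
with $z_1,z_2,z_3\in U$. The first two entries are trivial exactly when $z_1=z_2=z_3$.
\end{proof}

\ThreeTheorem
\begin{proof}
By Lemma~\ref{lem:normalise}, we may assume that $\alpha(L)\leq L'$. Consider the system \eqref{eq:history}. Introduce an additional unknown for each $x_i^{-1}$ and for each prefix, including the empty one, of the words defining $W$. This gives an equivalent system in unknowns $z=(z_1,\dots,z_k)\in L^k$, in which each equation has one of the forms
\[
z_i=1,\qquad z_iz_j=1,\qquad z_jz_l^{-1}z_i=1,\qquad z_i\,\alpha(z_j)^{-1}=\beta(s).
\]
Here the third form expresses $z_iz_j=z_l$, and $s$ denotes a coordinate of $s_e$. Only the right-hand sides depend on $e$.

Every left-hand side can be written as $f_1(z)f_2(z)^{-1}f_3(z)$, where each $f_t\colon L^k\to L$ is the trivial homomorphism, a coordinate projection, or a coordinate projection followed by $\alpha$. If there are $r$ equations, then the whole system reads
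\[
f_1(z)f_2(z)^{-1}f_3(z)=v_e
\]
for fixed homomorphisms $f_1,f_2,f_3\colon L^k\to L^r$ and a computable sequence of elements $v_e\in L^r$.

Let $P_1,P_2,P_3\leq L^{2k+r}$ be the subgroups given by Lemma~\ref{lem:three}. Each of them is isomorphic to $L^k$, and hence finitely generated. Let $H_1,H_2,H_3$ and $g_e$ be the images of $P_1,P_2,P_3$ and $(1,1,v_e)$ under the embedding $\Theta_{2k+r-1}\colon L^{2k+r}\to L\leq G$. This is a fixed homomorphism between finitely generated groups, so a word representing $g_e$ can be computed from $e$. By Lemmas~\ref{lem:history} and~\ref{lem:three}, the set
\[
\{e\in\mathbb N\mid g_e\in H_1H_2H_3\}
\]
contains $I_+$ and is disjoint from $I_-$. It is therefore undecidable, and so is membership in $H_1H_2H_3$.

Finally, suppose that $L\leq\Aut(T)$ is a non-trivial finitely generated group with $\lambda_v(L)\leq L$ for every vertex $v$. Choose $\sigma\in L\setminus\{1\}$ and a vertex $v$ with $\sigma(v)\neq v$. The groups $\lambda_v(L)$ and $\sigma\lambda_v(L)\sigma^{-1}$ are supported on the disjoint subtrees at $v$ and $\sigma(v)$, so $(L,\lambda_v,\sigma)$ is a displacement triple. A finitely generated regular branch group has such a subgroup $L$ of finite index, and for the Grigorchuk group we may take $L=K$. As $H_1H_2H_3$ is a rational subset, the proof is complete.
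\end{proof}

\ExCor
\begin{proof}
By Lemma~\ref{lem:standard}, an infinite finitely generated subgroup of $\Gamma$ contains a non-trivial standard subgroup. Letting just one of the parameters that occur in it vary, we obtain a subgroup isomorphic to $K$, and (i) follows from Theorem~\ref{thm:three}. The groups in (ii) are finitely generated regular branch groups. The commutator subgroup $L$ of the Basilica group is non-trivial and satisfies $\lambda_v(L)\leq L$ for all $v$, and it is finitely generated by a result of Francoeur. Hence the last paragraph of the previous proof gives (iii). These facts about the groups in (ii) and (iii) are collected in \cite{DR}.
\end{proof}

Theorem~\ref{thm:two} depends on R\"over's theorem and on Lemma~\ref{lem:base}, both of which are specific to $\Gamma$, while Theorem~\ref{thm:three} needs a subgroup that contains copies of itself. This suggests the following question.

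\begin{question}
Is membership in products of two finitely generated subgroups decidable in the Gupta--Sidki groups? Is there a finitely generated branch group, necessarily not regular branch, whose rational subset membership problem is decidable?
\end{question}

\end{document}
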